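\documentclass[fleqn]{article}

\usepackage{amsmath}
\usepackage{amsfonts}
\usepackage{amssymb}

\newcommand{\FF}{\mathbb{F}}
\newcommand{\PG}{\mathrm{PG}}
\newcommand{\SL}{\mathrm{SL}}
\newcommand{\Res}{\mathrm{Res}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cQ}{\mathcal{Q}}
\newcommand{\ve}{\varepsilon}
\newcommand{\gu}{\mathfrak{u}}
\newcommand{\bx}{\mathbf{x}}
\newcommand{\by}{\mathbf{y}}
\newcommand{\bl}{\mathbf{l}}

\newtheorem{theo}{Theorem}[section]
\newtheorem{cor}[theo]{Corollary}
\newtheorem{prop}[theo]{Proposition}
\newtheorem{lemma}[theo]{Lemma}
\newtheorem{note}{Remark}

\title{Geometric hyperplanes of the finite Lie geometries $X_{n,k}(q)$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
Let $\Gamma$ be the $k$-grassmannian of a finite thick irreducible building of rank at least $3$, where the node $k$ lies on no double bond, and let $q+1$ be the size of its lines. We prove that all geometric hyperplanes of $\Gamma$ arise from a single projective embedding, unless $q=3$ and $k$ is the branch node of a diagram $D_n$ or $E_n$. These are true exceptions. Starting from the subsystems of type $A_2$ of the root system $E_8$, we construct in each of them a hyperplane which arises from no embedding. For the exceptional types the proof is algebraic: the characteristic function of a hyperplane complement is shown to be a form of degree $q-1$ on the flag variety, and a linear equation is then extracted from that form.
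\end{abstract}

\section{An overview of the results}

\subsection{The geometries to be considered}\label{geom}

Let $\Delta$ be a finite thick building of irreducible type and rank $n\geq 3$, and let $k$ be a node of its diagram, in the numbering of Bourbaki. The points of the {\em $k$-grassmannian} $\Gamma$ of $\Delta$ are the vertices of type $k$. A line consists of the vertices which complete a given panel of cotype $k$ to a chamber. We write $q+1$ for the number of points on a line.

We always assume that $k$ lies on no double bond. At the excluded nodes $\Gamma$ has residues which are thick generalized quadrangles, and the ovoids of these are hyperplanes which need not come from any embedding. Thus $\Gamma$ is one of the following:
\begin{itemize}
\item a geometry $X_{n,k}(q)$ of simply laced type $X_n=A_n$, $D_n$ or $E_n$;
\item the grassmannian $\Pi_k$ of the singular subspaces of vector dimension $k\leq n-2$ of a symplectic, orthogonal or hermitian polar space $\Pi$ of rank $n$ over $\FF_q$;
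\item a metasymplectic space, with $k$ an end node of the diagram $F_4$.
\end{itemize}
All these geometries admit full projective embeddings, and we fix one, denoted by $\ve$. We take the embedding in the $\FF_q$-form of the Weyl module $V(\omega_k)$ in the first case, the Pl\"ucker embedding in the second, and any embedding in the third. The geometries $D_{n,k}(q)$ with $k\leq n-2$ occur twice. Their Pl\"ucker embedding is a quotient of their Weyl embedding, so the next definitions do not depend on the choice.

\subsection{Generalities on hyperplanes and embeddings}\label{known}

A {\em hyperplane} of $\Gamma$ is a proper set $\cH$ of points which contains either one point or all points of each line. It {\em arises} from an embedding if it is the preimage of a projective hyperplane.

Consider the cone formed by $0$ and the vectors which represent points of $\ve(\Gamma)$. An {\em equation} of $\cH$ is an $\FF_q$-valued function on this cone which is linear on each line and vanishes exactly on $\cH$. The functions which are linear on each line form the dual of the space that hosts the hull $\widetilde{\ve}$ of $\ve$, also called its relatively universal cover (Ronan \cite{R}). Hence $\cH$ has an equation if and only if it arises from $\widetilde{\ve}$.

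Whether all hyperplanes of a Lie geometry arise from an embedding is a question which goes back to Ronan \cite{R} and was pursued systematically by Shult \cite{S95}. A positive answer amounts to a classification of the hyperplanes. For geometries defined by two nodes it can be negative: Pasini \cite{P23} constructs from line-spreads some hyperplanes of $A_{n,\{1,n\}}(\FF)$ which do not arise from the natural embedding (see also \cite{P24}). For a single node off the double bond, the answer is known to be positive for the minuscule geometries \cite{S92,S94,CS,S97}, for polar spaces \cite{CoS}, and for most of the geometries of long root type and their relatives \cite{K}. We shall use the following results.
\begin{itemize}
\item[(K1)] Every hyperplane of $A_{n,k}(q)$ is the zero set of an alternating $k$-linear form (Shult \cite{S92}).
\item[(K2)] Every hyperplane of a finite polar space of rank at least $3$ has an equation, and its complement is connected (Cohen and Shult \cite{CoS}).
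\item[(K3)] Let $q\geq 3$ and let $\Gamma\neq D_{4,2}(3)$ be a metasymplectic space or a geometry $\Pi_2$ with $n\geq 4$. Then the collinearity graph of each hyperplane complement is connected and simply connected (Kasikova \cite{K}).
\item[(K4)] All embeddings of $D_{4,2}(3)$ have the same hull (Kasikova and Shult \cite{KS}; see also \cite{P26}).
\end{itemize}
In the situation of (K3) every hyperplane has an equation, by Ronan's argument \cite{R}. Indeed $\cH$ prescribes the ratio of the values of an equation at vectors representing two collinear points outside $\cH$, and these ratios are consistent around a triangle because a triangle lies in a plane.

To our knowledge the question has remained open for the polar grassmannians with $3\leq k\leq n-2$, for $E_{6,k}$ with $3\leq k\leq 5$, for $E_{7,k}$ with $2\leq k\leq 6$ and for $E_{8,k}$ with $k\leq 7$.

\subsection{The hyperplanes which arise from an embedding}

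Our main result answers the question for all geometries of Section \ref{geom}.

\begin{theo}\label{main}
Let $\Gamma$ be the $k$-grassmannian of a finite thick irreducible building of rank at least $3$, where $k$ lies on no double bond.
\begin{itemize}
\item[$(1)$] If $q\neq 3$ or $k$ is not a branch node, then every hyperplane of $\Gamma$ arises from $\widetilde{\ve}$.
\item[$(2)$] Each of the remaining geometries, namely $D_{n,n-2}(3)$ for $n\geq 4$ and $E_{n,4}(3)$ for $n=6,7,8$, has a hyperplane which arises from no embedding.
\end{itemize}
\end{theo}

In the simply laced case we obtain an explicit description. It will be proved in Section \ref{alg}.

\begin{theo}\label{mainE}
Let $\Gamma=X_{n,k}(q)$ be of simply laced type, with $q\geq 3$. If $q=3$, assume that $k$ is not a branch node. Then taking $\ve$-preimages is a bijection from the hyperplanes of the $\FF_q$-form of $V(\omega_k)$ to the hyperplanes of $\Gamma$. No hyperplane of $\Gamma$ is properly contained in another.
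\end{theo}

The proof makes no attempt to contract circuits in the complement of $\cH$. On a small residue $\cH$ has an equation $f$, known only up to a factor in $\FF_q^*$. The power $f^{q-1}$ is free of this ambiguity, so that gluing these powers is a linear problem. We solve that problem by degenerating the finite group to a Frobenius kernel. This yields a form of degree $q-1$ over the algebraic closure, whose degree we then reduce to $1$.

For polar grassmannians, including the twisted ones, we prove in Section \ref{polar} a reduction to point residues.

\begin{theo}\label{mainP}
Let $q\geq 3$ and $3\leq k\leq n-2$, and let $\cH$ be a hyperplane of $\Pi_k$. Suppose that, for every point $x$ of $\Pi$, the set induced by $\cH$ on the $(k-1)$-grassmannian of $\Res(x)$ is either the whole grassmannian or a hyperplane with an equation. Then $\cH$ has an equation.
\end{theo}

\subsection{Hyperplanes of lattice type}\label{introlattice}

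Let $\Lambda$ be the root lattice $E_8$. The inner product makes $\Lambda/3\Lambda$ a hyperbolic orthogonal space of dimension $8$ over $\FF_3$, whose singular lines are the points of $D_{4,2}(3)$. Given a root subsystem $A$ of type $A_2$, the six vectors of norm $6$ in the lattice spanned by $A$ all represent the same singular point $x(A)$. Put
\[\cH_0 ~ := ~ \{\langle x(A),x(A')\rangle \mid A, A' \mbox{ mutually orthogonal subsystems of type } A_2\}.\]
The next theorem will be proved in Section \ref{lattice}.

\begin{theo}\label{mainL}
The set $\cH_0$ is a hyperplane of $D_{4,2}(3)$, with $11200$ points, and it arises from no embedding. Each geometry in part $(2)$ of Theorem \ref{main} has a hyperplane which meets a residue of type $D_4$ in $\cH_0$.
\end{theo}

In particular, the exception in (K3) cannot be removed. The action of the Weyl group of $E_8$ on $\Lambda/3\Lambda$ is classical, but we are not aware of an earlier use of it in this problem.

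\paragraph{Organization of the paper.} Section \ref{prel} collects the algebraic tools. Theorems \ref{mainE} and \ref{mainP} are proved in Sections \ref{alg} and \ref{polar}, which are independent of each other. Theorems \ref{mainL} and \ref{main} are proved in Section \ref{lattice}.

\section{Preliminaries}\label{prel}

\subsection{Notation}

Our reference for algebraic groups is Jantzen \cite{J}. Let $q=p^e\geq 3$, put $q'=q/p$, and let $K$ be the algebraic closure of $\FF_q$. Let $G$ be a simply connected simple group over $K$, of simply laced type and rank at least $3$, split over $\FF_q$. Groups of rational points are written $G(q)$, $B(q)$ and so on. The Borel subgroup $B$ corresponds to the positive roots, and $U$ is generated by the negative root groups.

For a set $J$ of nodes, $P_J\supseteq B$ is the parabolic subgroup whose Levi factor has diagram $J$. We have $U=U^JU_J$, where $U_J=U\cap P_J$ and $U^J$ is generated by the remaining negative root groups. The subgroup $\SL_2$ attached to the simple root $\alpha_i$ is $L_i$.

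We write weights as $\mu=\sum\mu_i\omega_i$. A dominant weight is {\em restricted} if $\mu_i\leq q-1$ for all $i$. The Weyl module $V(\mu)$ has highest vector $v_\mu$. If a module $W$ has highest weight $\mu$, then $W_J$ is the sum of its weight spaces for the weights $\mu-\sum_{j\in J}c_j\alpha_j$. Put
\[H^0(\mu) ~ := ~ \{\phi\in K[G]\mid \phi(gb)=\phi(g)\mu(b) \mbox{ for all } b\in B\}.\]
This space is zero unless $\mu$ is dominant, in which case it consists of the functions $g\mapsto f(gv_\mu)$ with $f\in V(\mu)^*$. For $\phi\in H^0(\mu)$ and $g\in G$, the function $s\mapsto\phi(gs)$ on $L_i$ is a binary form of degree $\mu_i$ in the first column of $s$. We call it the {\em $i$-form of $\phi$ at $g$}. Replacing $g$ by an element of $gP_i$ changes this form by a linear substitution and a scalar factor.

A function on $G(q)$ {\em extends in weight $\mu$} if it is the restriction of a member of $H^0(\mu)$. It {\em has weight $\mu$ along $J$} if it agrees with some member of $H^0(\mu)$ on each coset $gP_J(q)$, $g\in G(q)$. For vector-valued functions both notions are understood coordinatewise.

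The $e$-th Frobenius kernels are $G_e$, $U_e$ and so on. Let $\gu$ and $\gu^-$ be the distribution algebras of $G_e$ and $U_e$, and let $Y_i^{(m)}$ be the divided powers of the root vector of $-\alpha_i$. Since the type is simply laced, the $Y_i^{(m)}$ with $m<q$ generate $\gu^-$.

Finally, grade $K[U]=K[t_\beta\mid\beta>0]$ by giving $t_\beta$ the height of $\beta$ as its degree. The ideals of $U(q)$ and $U_e$ are $(t_\beta^q-t_\beta)_\beta$ and $(t_\beta^q)_\beta$. The top homogeneous component of any member of the first ideal lies in the second. A non-zero function $\phi$ on $U(q)$ can be represented by a polynomial whose top component has non-zero image in $K[U_e]$, for instance by the reduced polynomial. That image does not depend on the choice, and we call it the {\em leading form} of $\phi$. The leading forms of a space of functions span a space of the same dimension.

\subsection{Restricted weights}

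\begin{lemma}\label{stable}
Let $M$ be a finite-dimensional $G_eP_i$-module. Let $R$ be a $B$-submodule all of whose weights $\nu$ satisfy $\nu_i\leq q-1$. Then $\gu R$ is stable under $P_i$.
\end{lemma}
{\bf Proof.} Let $w\in R$ be an eigenvector of $B$, of weight $\nu$. The $P_i$-module generated by $w$ is spanned by the vectors $Y_i^{(m)}w$ with $m\leq\nu_i$, so it lies in $\gu w$. As $P_i$ normalizes $G_e$, it stabilizes $\gu w$. Now pass to $M/\gu w$ and use induction on $\dim R$. \hfill $\Box$\\

Let $\mu$ be restricted. By the lemma, $\gu v_\mu=\gu^-v_\mu$ is stable under every $P_i$, so it equals $V(\mu)$. Comparing weights, we see that $V(\mu)_J$ is generated by $v_\mu$ under $(U_J)_e$. Dually,
\begin{equation}\label{inj}
\mbox{the graded space } E_J:=H^0(\mu)|_{U_J} \mbox{ maps injectively to } K[(U_J)_e].
\end{equation}
The first claim of the next lemma is essentially due to Wong \cite{W}.

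\begin{lemma}\label{unique}
If $\mu$ is restricted, no non-zero member of $H^0(\mu)$ vanishes on $G(q)$. More generally, let $S\subset K[G]$ be a finite-dimensional space of functions which vanish on $G(q)$. If $S$ is stable under right translation by $B$ and all dominant weights of $S$ are restricted, then $S=0$.
\end{lemma}
{\bf Proof.} If a non-zero $\phi\in H^0(\mu)$ vanished on $U(q)$, the top component of $\phi|_U$ would vanish on $U_e$, against (\ref{inj}). For the second claim, apply the first to an eigenvector of $B$ in $S$. \hfill $\Box$

\begin{lemma}\label{divide}
Let $\phi$ be a function on $G(q)$, and let $h$ range over a subset of $H^0(\nu)$ with no common zero in $G$. If every $h\phi$ extends in weight $\eta$, and $\eta+\nu$ is restricted, then $\phi$ extends in weight $\eta-\nu$.
\end{lemma}
{\bf Proof.} Let $\Phi_h$ extend $h\phi$. By Lemma \ref{unique} we have $h'\Phi_h=h\Phi_{h'}$. So the quotients $\Phi_h/h$ glue to a regular function on $G$, which extends $\phi$. \hfill $\Box$

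\begin{lemma}\label{jac}
Let $f,f'\in V(\omega_k)^*$ vanish on a hyperplane of $X_{n,k}(q)$. Then $f$ and $f'$ are linearly dependent.
\end{lemma}
{\bf Proof.} Put $v=v_{\omega_k}$. The function $g\mapsto(f\wedge f')(gv\wedge gY_kv)$ has the restricted weight $2\omega_k-\alpha_k$. It vanishes on $G(q)$, because $f$ and $f'$ have a common zero on each line. Hence it is zero. If $f\neq 0$, the rational function $f'(gv)/f(gv)$ is therefore right invariant under $P_k$. It is clearly invariant under the other $P_i$, so it is constant. \hfill $\Box$

\subsection{Extension of locally polynomial functions}

For a restricted weight $\mu$, let $m_j$ be the least multiple of $q'$ which exceeds $\mu_j$. We call $\mu$ {\em admissible} if
\begin{equation}\label{adm}
\mu_i+m_j ~\leq~ q-1
\end{equation}
for every ordered pair $(i,j)$ of adjacent nodes.

\begin{prop}\label{extend}
Let $\mu$ be restricted, and let $\phi:G(q)\rightarrow K$ have weight $\mu$ along each single node. Then $\phi$ extends in weight $\mu$, provided that one of the following holds.
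\begin{itemize}
\item[$(\mathrm{A})$] The weight $\mu$ is admissible.
\item[$(\mathrm{B})$] There is an end node $a$, with neighbour $b$, such that $\mu_a=q-1$, inequality {\rm (\ref{adm})} holds for all adjacent $i,j\neq a$, and $\phi$ has weight $\mu$ along $\{a,b\}$.
\end{itemize}
\end{prop}

For projective spaces, (A) corresponds to the line test of Friedl and Sudan \cite{FS}. For adjoint modules, statements of this kind are due to V\"olklein \cite{V}.\\

\noindent
{\bf Proof.} Let $\cF$ be the space of all functions which satisfy the hypotheses. By Lemma \ref{unique} it contains a copy of $H^0(\mu)$, so it suffices to prove that $\dim\cF\leq\dim V(\mu)$.

A member of $\cF$ which vanishes on $U(q)$ is zero. Indeed, take a chamber in $U(q)wB(q)$ with $w\neq 1$, and a node $i$ with $ws_i<w$. The other $q$ chambers of its $i$-panel lie in $U(q)ws_iB(q)$, and a binary form of degree less than $q$ with $q$ zeros is null. Induction on the length of $w$ gives the claim. We may thus regard $\cF$ as a space of functions on $U(q)$.

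Let $Z_J$ be the dual of the space of regular functions on the group scheme $G_eP_J\cong U^J_e\times P_J$ which transform by $\mu$ under right translation by $B$. It is a $G_eP_J$-module. The module $Z:=Z_\emptyset=K[U_e]^*$ is free over $\gu^-$, generated by a $B$-eigenvector $z$ of weight $\mu$. By (\ref{inj}), restriction to $U_e$ identifies $Z_J^*$ with the subspace $K[U^J_e]\otimes E_J$ of $K[U_e]$. So $Z_J=Z/N_J$ for a $G_eB$-submodule $N_J$.

Suppose that $\phi$ has weight $\mu$ along $J$. On $U(q)=U^J(q)U_J(q)$ it is then represented by an element of $C\otimes E_J$, where $C$ is the space of reduced polynomials on $U^J$. This graded space maps injectively to $K[U_e]$. Consequently
\begin{equation}\label{lead}
\mbox{the leading form of } \phi \mbox{ annihilates } N_J.
\end{equation}

For a node $j$, different from $a$ in case (B), we have $m_j<q$. Put
\[R_j ~ := ~ \langle Y_j^{(m)}z \mid \mu_j<m\leq m_j\rangle.\]
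The module $N_j$ is generated by the vectors $Y_j^{(m)}z$ with $\mu_j<m<q$. For $m_j\leq m<q$, Lucas' theorem gives $\binom{m}{m_j}\neq 0$ in $K$, so $Y_j^{(m)}$ is a multiple of $Y_j^{(m_j)}$. Hence $N_j=\gu R_j$. Also $R_j$ is a $B$-submodule, being the part of $N_j$ with weights at least $\mu-m_j\alpha_j$.

In case (B) we have $N_a=0$, so that $Z=Z_a$ is a $P_a$-module. We then put $R_a=0$ and replace $R_b$ by the $P_a$-submodule it generates. The new $R_b$ is spanned by the vectors
\[Y_a^{(l)}Y_b^{(m)}z \qquad (\mu_b<m\leq m_b,~~ 0\leq l\leq q-1+m),\]
and it lies in $N_{\{a,b\}}$. Its weights $\nu$ satisfy $\nu_b=\mu_b-2m+l\leq q-1$.

In both cases put $M=Z/\sum_j\gu R_j$. By (\ref{lead}), $\dim\cF\leq\dim M$.

Fix a node $i$. Then $M$ is the quotient of $Z_i$ by the images of the modules $\gu R_j$, and we claim that each of these images is $P_i$-stable. For $j=i$ the image is zero, except when $i=b$ in case (B). For $(i,j)=(a,b)$ in case (B) it is stable by construction. In all remaining cases the weights $\nu$ of $R_j$ satisfy $\nu_i\leq q-1$, by the hypotheses on $\mu$ or by the above estimate for $\nu_b$, and Lemma \ref{stable} applies.

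So the $B$-module structure of $M$ extends to every minimal parabolic subgroup $P_i$. By the extension theorem of Cline, Parshall and Scott \cite{CPS}, a rational $B$-module with this property is a $G$-module. The extension from $B$ to $P_i$ is unique, so the $G$-structure induces the given action of each $Y_i^{(m)}$. Therefore $M$ is a $G$-module generated by a $B$-eigenvector of weight $\mu$. It is a quotient of $V(\mu)$, and the proof is complete. \hfill $\Box$\\

If $1\leq d\leq(q-1)/2$ then $d\leq q-1-q'$, so the weight $d\omega_k$ is admissible. The case $d=1$ gives the following.

\begin{cor}\label{linear}
In the simply laced case with $q\geq 3$, every equation of a hyperplane of $X_{n,k}(q)$ is induced by a linear functional of $V(\omega_k)$.
\end{cor}

\subsection{Binary forms}

Let $S_d$ be the space of binary forms of degree $d$ over $K$, in the variables $x,y$. We regard the weights of $\SL_2$ as integers.

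\begin{lemma}\label{binary}
Let $2\leq d\leq (q-1)/2$ or $d=q-1$. There is an $\SL_2$-stable space $\cQ$ of quadratic forms on $S_d$ such that:
\begin{itemize}
\item[$(1)$] all weights of $\cQ$ are at most $q-1$;
\item[$(2)$] $\cQ$ vanishes on the $d$-th powers of linear forms;
\item[$(3)$] every $F\neq 0$ on which $\cQ$ vanishes has a multiple root.
\end{itemize}
\end{lemma}
{\bf Proof.} Suppose first that $d\leq(q-1)/2$. Take for $\cQ$ all quadratic forms satisfying (2); then (1) is clear. If $d<p$, the $d$-th powers form a rational normal curve, which is an intersection of quadrics. If $d=d_0+pd_1$ with $0\leq d_0<p$ and $d_1\geq 1$, consider the products $F_0(x,y)F_1(x^p,y^p)$ with $F_i\in S_{d_i}$. They form a Segre variety in a subspace of $S_d$, hence an intersection of quadrics. They include the $d$-th powers and they all have multiple roots. This proves (3).

Now let $d=q-1$. Multiplication identifies $S_d$ with $S_{q'-1}\otimes T$, where $T$ is the space of forms of degree $p-1$ in $X=x^{q'}$ and $Y=y^{q'}$. For $F\in S_d$, let $A_F$ be the least subspace of $T$ such that $F\in S_{q'-1}\otimes A_F$. If $F$ is a $d$-th power, then $A_F$ is spanned by the $(p-1)$-th power of a linear form in $X,Y$. If $q'>1$ and $F\neq 0$ has no multiple root, then the members of $A_F$ have no common root, and in particular $\dim A_F\geq 2$.

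For $p=2$ we have $q'>1$ and $\dim T=2$. Let $\cQ$ be spanned by the minors which express that $\dim A_F\leq 1$. As a module it is $\bigwedge^2S_{q'-1}^*$, so it has the required properties.

Let $p$ be odd. Regard $T$ as the module $S_{p-1}$ in the variables $X,Y$, with its invariant non-degenerate bilinear form. For a subspace $C$ of $T$ put $C^{[0]}=C$ and $C^{[i+1]}=C^{[i]}+\mathfrak{sl}_2C^{[i]}$. We claim that, if $C\neq 0$ and its members have no common multiple root, then
\begin{equation}\label{growth}
\dim C^{[1]} ~\geq~ \min(\dim C+2,~p).
\end{equation}
Let $c=\dim C<p$. At each point of the projective line, the orders of vanishing of the non-zero members of $C$ form a set $O\subset\{0,\ldots,p-1\}$ of size $c$. The Wronskian of $C$ is a form of degree $c(p-c)>0$, so we can choose the point so that $O\neq\{0,\ldots,c-1\}$. We may assume that it is the point $X=0$. Applying $Y\partial_X$ and $X\partial_Y$, we see that every integer in $\{0,\ldots,p-1\}$ adjacent to an element of $O$ is an order for $C^{[1]}$. The complement of $O$ is not a final segment, and it does not contain both $0$ and $1$. So either it is a single element, or at least two of its elements are adjacent to $O$. This proves (\ref{growth}).

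Put $j=(p-1)/2$ if $q'=1$, and $j=(p-3)/2$ if $q'>1$. Let $\cQ$ be spanned by the quadratic forms which express that $A_F$ is orthogonal to $A_F^{[j]}$. Their weights are at most $2(q'-1)+2jq'\leq q-1$. They satisfy (2) because $j<p-1$. Suppose that they vanish on a form $F\neq 0$ with no multiple root. Then $\dim A_F+\dim A_F^{[j]}\leq p$, and (\ref{growth}) gives $2\dim A_F+2j\leq p$. This is false for both values of $j$. \hfill $\Box$

\section{Proof of Theorem \ref{mainE}}\label{alg}

Assume the hypotheses of Theorem \ref{mainE}. Put $V=V(\omega_k)$ and $v=v_{\omega_k}$. The points of $\Gamma$ are the classes $[gv]$ with $g\in G(q)$. If $k\in J$, a {\em residue of type $J$} is a set $[gP_J(q)v]$. It spans $gV_J$, and it is a copy of the $k$-grassmannian of the connected component of $k$ in $J$, with its Weyl embedding.

Fix a hyperplane $\cH$. We say that $\cH$ is {\em linear} on a residue if it meets that residue in the zero set of a member of $V^*$ defined over $\FF_q$. By (K1), this holds whenever the component of $k$ has type $A$. By (K3) and Corollary \ref{linear}, it also holds on residues isomorphic to $D_{4,2}(4)$.

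Define $\chi:G(q)\rightarrow K$ by $\chi(g)=0$ if $[gv]\in\cH$, and $\chi(g)=1$ otherwise.

\begin{prop}\label{chi}
The function $\chi$ extends in weight $(q-1)\omega_k$.
\end{prop}

The weight $(q-1)\omega_k$ is not admissible. We shall therefore replace $\chi$ by a tensor-valued function whose weight is spread over several nodes.

\subsection{Vectors attached to residues}\label{theta}

Let $J$ be a path in the diagram which either starts at $k$, or has three nodes with $k$ in the middle. Let $k'$ be the mirror image of $k$ in $J$, and put $W=V(\omega_{k'})$. For the derived group of the Levi factor of $P_J$, the modules $W_J$ and $V_J$ are mutually dual exterior powers. So there is a perfect pairing $\beta:W_J\times V_J\rightarrow K$ such that
\[\beta(sw,su) ~ = ~ \nu_J(s)\beta(w,u) \qquad (s\in P_J).\]
The character $\nu_J$ is the sum of $\omega_{k'}$ and the lowest weight of $V_J$. Thus $\nu_J$ is the sum of the $\omega_i$ over the nodes $i\notin J$ adjacent to $J$, with one exception: when $k$ is the middle node of $J$, a third neighbour of $k$ has coefficient $2$.

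Extend $\beta$ to $W\times V$ by letting it vanish on all other weight spaces. There is a function $h_J\in H^0(\nu_J)$, with $h_J(1)=1$, such that
\begin{equation}\label{hJ}
\beta(gw,gu) ~ = ~ h_J(g)\beta(w,u) \qquad (g\in G,~ w\in W_J,~ u\in V_J).
\end{equation}
This is clear on the dense set $U^JP_J$, and hence it holds on $G$.

For $g\in G$ and $f\in V^*$, put $\theta_J(g,f)=gw$, where $w\in W_J$ is determined by $\beta(w,u)=f(gu)$ for all $u\in V_J$. This vector is linear in $f$ and depends only on the restriction of $f$ to $gV_J$. As a function of $g$ it belongs to $H^0(\nu_J)\otimes W$.

Now let $g\in G(q)$. If $[gv]\in\cH$, put $\theta_J(g)=0$. Otherwise put $\theta_J(g)=\theta_J(g,f)$, where $f$ defines $\cH$ on the residue $[gP_J(q)v]$ and $f(gv)=1$. That residue is a projective space or a Klein quadric, so the restriction of $f$ to $gV_J$ is unique. By (\ref{hJ}),
\begin{equation}\label{recover}
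\beta(\gamma\theta_J(g),\gamma gv) ~ = ~ h_J(\gamma g)\chi(g) \qquad (\gamma\in G,~ g\in G(q)).
\end{equation}

Given such paths $J_1,\ldots,J_r$ with $1\leq r\leq q-2$, put
\[\Theta_r ~ := ~ \theta_{J_1}\otimes\cdots\otimes\theta_{J_r}, \qquad \mu^{(r)} ~ := ~ (q-1-r)\omega_k+\nu_{J_1}+\cdots+\nu_{J_r}.\]
Also put $\Theta_0=\chi$ and $\mu^{(0)}=(q-1)\omega_k$.

\begin{lemma}\label{local}
Let $I$ be a single node or an edge containing $k$. Suppose that $\cH$ is linear on all residues of type $J_s\cup I$, for $s=1,\ldots,r$. Then $\Theta_r$ has weight $\mu^{(r)}$ along $I$.
\end{lemma}
{\bf Proof.} Consider a coset $gP_I(q)$ on which $\Theta_r$ is not identically zero. We may assume that $[gv]\notin\cH$. Let $f_s$ define $\cH$ on the residue of type $J_s\cup I$ determined by $g$, with $f_s(gv)=1$. The functionals $f_s$ agree on $gV_I$, which corresponds to a point, a line or a plane of $\Gamma$. We claim that, for $g'\in gP_I(q)$,
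\[\Theta_r(g') ~ = ~ f_1(g'v)^{q-1-r}\,\theta_{J_1}(g',f_1)\otimes\cdots\otimes\theta_{J_r}(g',f_r).\]
Indeed, put $c=f_1(g'v)\in\FF_q$. If $c=0$, both sides vanish. If $c\neq 0$, then $\theta_{J_s}(g')=c^{-1}\theta_{J_s}(g',f_s)$ and $c^{-r}=c^{q-1-r}$. The coordinates of the right side belong to $H^0(\mu^{(r)})$. \hfill $\Box$

\begin{lemma}\label{descend}
Suppose that all coefficients of $\nu_{J_1},\ldots,\nu_{J_r}$ are at most $1$, and that $\Theta_r$ extends in weight $\mu^{(r)}$. Then $\chi$ extends in weight $(q-1)\omega_k$.
\end{lemma}
{\bf Proof.} Apply (\ref{recover}) to the last factor of $\Theta_r$. It shows that $h_{J_r}(\gamma g)\Theta_{r-1}(g)$ extends in weight $\mu^{(r)}+\omega_k$, for every $\gamma\in G$. The weight $\mu^{(r)}+\omega_k+\nu_{J_r}$ has coefficient $q-r$ at $k$ and at most $r+1$ elsewhere, so it is restricted. By Lemma \ref{divide}, $\Theta_{r-1}$ extends in weight $\mu^{(r-1)}$. Now use induction on $r$. \hfill $\Box$

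\subsection{Proof of Proposition \ref{chi}}

Let $\delta$ be the number of neighbours of $k$. We distinguish three cases.

\paragraph{Case 1: $\delta\leq q-2$.} Put $r=\max(q',\delta)\leq q-2$. Take for $J_1,\ldots,J_r$ the $\delta$ edges containing $k$, together with $r-\delta$ copies of $\{k\}$. The coefficients of $\mu=\mu^{(r)}$ at the nodes at distance $0$, $1$ and $2$ from $k$ are
\[q-1-r, \qquad r-1, \qquad 1\]
respectively, and all others are zero.

This weight is admissible. If $q$ is prime, (\ref{adm}) reads $\mu_i+\mu_j\leq q-2$, which holds. If $q$ is not prime, then $r=q'\geq 2$. Hence $m_k=q-q'$, while $\mu_j<q'=m_j$ for $j\neq k$, and (\ref{adm}) holds again.

For each node $i$, the component of $k$ in $J_s\cup\{i\}$ has type $A$. Lemma \ref{local}, Proposition \ref{extend} and Lemma \ref{descend} give the conclusion.

\paragraph{Case 2: $q=3$ and $\delta=2$.} Take $r=1$, and let $J_1$ consist of $k$ and its two neighbours. The weight $\mu^{(1)}$ has coefficient $1$ at $k$ and at the nodes at distance $2$ from $k$, and $0$ elsewhere. No two of these nodes are adjacent, so it is admissible. The component of $k$ in $J_1\cup\{i\}$ has type $A_3$ or $A_4$, and we conclude as in Case 1.

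\paragraph{Case 3: $q=4$ and $\delta=3$.} Let $a,t,t'$ be the neighbours of $k$, with $a$ an end node. Put $J_1=\{k,a\}$, $J_2=\{t,k,t'\}$ and $D=J_1\cup J_2$. Let $\nu$ be the sum of the $\omega_i$ over the nodes at distance $2$ from $k$, and put $\kappa=\omega_t+\omega_{t'}+\nu$. Then $\mu^{(2)}=2\omega_a+\omega_k+\kappa$. Let $\phi$ be a coordinate of $\theta_{J_1}$. By Lemma \ref{descend}, it suffices to show that $\phi$ extends in weight $\mu^{(1)}=2\omega_k+\kappa-\nu$.

Let $A=V(\omega_a)$, with highest vector $e_0$. Put $e_1=Y_ae_0$, $e_2=Y_ke_1$, and
\[\bx(g)=ge_0, \qquad \bl(g)=ge_0\wedge ge_1, \qquad \pi(g)=\langle ge_0,ge_1,ge_2\rangle.\]
The functions $\bx$ and $\bl$ have weights $\omega_a$ and $\omega_k$. The space $A_D$ is an $8$-dimensional orthogonal module for the Levi factor of type $D_4$. Extend its bilinear form $(\cdot,\cdot)$ to $A$ by zero on the other weight spaces. As in (\ref{hJ}), we have $(gu,gu')=h(g)(u,u')$ for $u,u'\in A_D$, where $h\in H^0(\nu)$ and $h(1)=1$.

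For $J_2$ we may use $W=\bigwedge^2A$ in place of $V(\omega_k)$ in Section \ref{theta}. Indeed $W$ has highest weight $\omega_k$, and $W_{J_2}=e_0\wedge(e_0^\perp\cap A_D)$ is the same $6$-dimensional module. After scaling $\beta$, for $[gv]\notin\cH$ we have
\begin{equation}\label{pole}
\theta_{J_2}(g)=g(e_0\wedge u) \quad \mbox{with } u\in A_D,~ (u,e_0)=0,~ (u,e_1)=1.
\end{equation}
By Lemma \ref{local}, the function $\phi\,\theta_{J_2}\otimes\bx$ has weight $3\omega_a+\omega_k+\kappa$ along each node and along $\{a,k\}$. By case (B) of Proposition \ref{extend}, it extends to a function $\Phi:G\rightarrow\bigwedge^2A\otimes A$ of that weight. We must remove the auxiliary factor $\bx$.

Consider the functions
\[\textstyle \Psi_1=\bx\wedge\Phi:G\rightarrow\bigwedge^3A\otimes A, \qquad \Psi_2=\Phi\wedge\bx:G\rightarrow\bigwedge^2A\otimes\bigwedge^2A,\]
where the wedge products are taken in the first and in the second factor respectively. Both have weight $\eta=4\omega_a+\omega_k+\kappa$ and vanish on $G(4)$. Their $a$-forms at a rational element are quartics with five zeros, so they are null. Since $\langle x^4,y^4\rangle$ is a submodule of $S_4$, the three middle coefficients of the $a$-forms span a $B$-stable space of functions. Its only possible dominant weights are $\eta-\alpha_a$ and $\eta-2\alpha_a$, and both are restricted. By Lemma \ref{unique}, the $a$-forms of $\Psi_1$ and $\Psi_2$ at every $g\in G$ involve only $x^4$ and $y^4$.

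The $a$-form of $\bx$ at $g$ is $x\,ge_0+y\,ge_1$. Comparing coefficients in the identities $\bx\wedge\Psi_1=0$ and $\Psi_2\wedge\bx=0$, we obtain $ge_1\wedge\Psi_1(g)=0$ and $\Psi_2(g)\wedge ge_1=0$. Therefore
\[\textstyle \bl\wedge\Phi=0, \qquad \Psi_2=\psi\otimes\bl \quad\mbox{with } \psi\in H^0(4\omega_a+\kappa)\otimes\bigwedge^2A.\]
Together these give $\bl\wedge\psi=0$.

Fix $g$ and restrict $\psi$ to the coset $g\langle L_a,L_k\rangle$. There it is a quartic form in the vector $\bx\in\pi(g)$. It is additive on every $2$-dimensional subspace, by the shape of the $a$-forms. So $\psi=\sum_ix_i^4\psi_i$, where $\bx=\sum_ix_i\,ge_i$. The identity $\bl\wedge\psi=0$ says that $\bx\wedge\by\wedge\psi(\bx)=0$ for all $\bx,\by\in\pi(g)$. The monomials $x_i^4x_j$ are distinct, so $\bigwedge^2\pi(g)\wedge\psi_i=0$ for each $i$. It follows that $\psi(g)\in\bigwedge^2\pi(g)$.

Regard $\bigwedge^2A$ as the space of alternating tensors in $A\otimes A$. For $\gamma\in G$, let $C_\gamma:\bigwedge^2A\times\bigwedge^2A\rightarrow A\otimes A$ be the contraction of the two middle factors by the form $(\gamma\,\cdot,\gamma\,\cdot)$. Apply $C_\gamma(\cdot,\bl)$ to the first factor of $\Phi$, and call the result $\Phi_\gamma$. As $\pi(g)$ is totally isotropic for this form,
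\[\Phi_\gamma\wedge\bx ~ = ~ C_\gamma(\psi,\bl)\otimes\bl ~ = ~ 0.\]
Hence $\Phi_\gamma=\Phi'_\gamma\otimes\bx$, with $\Phi'_\gamma$ regular of weight $2\omega_a+2\omega_k+\kappa$. By (\ref{pole}), on $G(4)$ we have
\[\Phi'_\gamma(g) ~ = ~ \phi(g)\,h(\gamma g)\,\bx(g)\otimes\bx(g).\]
Now apply Lemma \ref{divide} twice with the coordinates of $\bx$, and once with the functions $h(\gamma g)$. The three weights to be checked are $3\omega_a+2\omega_k+\kappa$, $2\omega_a+2\omega_k+\kappa$ and $2\omega_k+\kappa+\nu$, and they are restricted. So $\phi$ extends in weight $\mu^{(1)}$.

The only remaining possibility is $q=\delta=3$, which we have excluded. \hfill $\Box$

\subsection{Reduction to degree one}

Call $F\in H^0(d\omega_k)$ a {\em defining form of degree $d$} if its zeros on $\Gamma$ are exactly the points of $\cH$, and its $k$-form at every element of $G(q)$ is the $d$-th power of a (possibly null) linear form. The extension of $\chi$ is a defining form of degree $q-1$. Indeed, on each line it has the same values as the $(q-1)$-th power of a rational linear form.

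Choose a defining form $F$ of least degree $d$, subject to the condition that $1\leq d\leq(q-1)/2$ or $d=q-1$.

\begin{lemma}\label{irred}
The function $F$ is irreducible in $K[G]$.
\end{lemma}
{\bf Proof.} The ring $K[G]$ is factorial and its units are constant. The factors of $F$ are thus eigenvectors of $B$, with dominant weights adding up to $d\omega_k$. If $F$ is reducible, it has a factor $F_0\in H^0(d_0\omega_k)$ with $1\leq d_0\leq(q-1)/2$. On a line not contained in $\cH$, the form $F_0$ is a power of the linear form which defines $\cH$ there, so $\chi F_0=F_0$. On a line contained in $\cH$ we have $\chi F_0=0$. Hence $\chi F_0$ has the admissible weight $d_0\omega_k$ along each node. By Proposition \ref{extend} it extends to a defining form of degree $d_0<d$, a contradiction. \hfill $\Box$

\begin{lemma}\label{degree}
We have $d=1$.
\end{lemma}
{\bf Proof.} Let $F_g$ be the $k$-form of $F$ at $g$. We first show that, for general $g\in G$, it is non-zero and has no multiple root.

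Let the Lie algebra of $G$ act on $K[G]$ by differentiating right translations. The elements which stabilize the ideal $(F)$ form a subalgebra, containing $\mathrm{Lie}(B)$ and all $Y_i$ with $i\neq k$. If it contained $Y_k$, it would be the whole Lie algebra. The reduced hypersurface $F=0$ would then be singular everywhere, which is impossible. So $F$ does not divide $Y_kF$. By Lemma \ref{irred}, the $B$-stable set $\Sigma$ defined by $F=Y_kF=0$ has codimension at least $2$ in $G$. The form $F_g$ is null or has a multiple root precisely when $g\in\Sigma P_k$. This set is not dense, since $\dim P_k/B=1$.

Suppose now that $d\geq 2$, and take $\cQ$ as in Lemma \ref{binary}. The functions $g\mapsto Q(F_g)$, for $Q\in\cQ$, form a $B$-stable space and vanish on $G(q)$. The weights of this space have the shape $2d\omega_k-m\alpha_k$ with $2d-2m\leq q-1$. Such a weight has coefficient $2d-2m$ at $k$ and $m$ at the neighbours of $k$. If it is dominant, then $m\leq d\leq q-1$ and it is restricted. By Lemma \ref{unique}, $\cQ$ vanishes on $F_g$ for every $g\in G$. This contradicts the previous paragraph and part (3) of Lemma \ref{binary}. \hfill $\Box$\\

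\noindent
{\bf Proof of Theorem \ref{mainE}.} By Lemma \ref{degree}, $\cH$ is the zero set on $\Gamma$ of some $f\in V^*$. Scale $f$ so that it takes the value $1$ at a rational vector. Its Galois conjugates also vanish on $\cH$, so by Lemma \ref{jac} they equal $f$. Thus $f$ is defined over $\FF_q$.

Conversely, the zero set of a non-zero rational functional meets every line, and it is proper by Lemma \ref{unique}. So it is a hyperplane. Injectivity and the last claim of the theorem follow from Lemma \ref{jac}. \hfill $\Box$

\section{Proof of Theorem \ref{mainP}}\label{polar}

In this section $q\geq 3$, all dimensions are vector dimensions, and $\perp$ denotes collinearity in a polar space. Given a hyperplane $\cH$ of a grassmannian $\Pi_j$, we call a singular subspace {\em live} if it contains, or is contained in, a $j$-space outside $\cH$. If $S$ is live of dimension $i<j$, then $\cH$ induces a hyperplane of the $(j-i)$-grassmannian of $\Res(S)$.

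\begin{lemma}\label{count}
Let $\Pi$ have rank $m\geq j+2$. Let $\cH$ and $\cH'$ be hyperplanes of $\Pi_j$, and let $z$ be a point of $\Pi$. Unless stated otherwise, `live' refers to $\cH$.
\begin{itemize}
\item[$(1)$] More than half of the points of $\Pi$ are live.
\item[$(2)$] If $j\geq 2$, more than half of the points of $z^\perp\setminus\{z\}$ are live.
\item[$(3)$] If $j\geq 2$, the points and lines which are live for both $\cH$ and $\cH'$ form a non-empty connected geometry.
\item[$(4)$] If $j\geq 2$, the live points outside $z^\perp$, joined when they span a live line, form a non-empty connected graph.
\end{itemize}
\end{lemma}
{\bf Proof.} Let $M$ be a live generator, that is, a live maximal singular subspace. By (K1), $\cH$ is defined on $M$ by a non-zero alternating $j$-form. Its radical $R(M)$ has codimension at least $j$, and the points of $M\setminus R(M)$ are live. The hyperplanes of $M$ which are not live correspond to the linear divisors of the form. There are at most $(q^j-1)/(q-1)$ of them, which is less than $1/9$ of all hyperplanes of $M$.

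For a point $w\notin M$ put $N=M\cap w^\perp$ and $M'=\langle N,w\rangle$. If $w$ is uniformly distributed, then $N$ is uniformly distributed among the hyperplanes of $M$. Moreover, given $M'$, the point $w$ is uniformly distributed in $M'\setminus N$. A subspace of codimension $c$ covers at most a proportion $q^{-c}$ of $M'\setminus N$, and the same bound holds in $M$ itself. In the following estimates the points of $M$ satisfy better bounds than the others, unless we mention them separately.

(1) The proportion of points $w$ with $N$ live and $w\notin R(M')$ is at least $\frac89\cdot\frac23>\frac12$.

(2) Suppose first that $M$ can be chosen through $z$. For $w\in z^\perp\setminus M$, the hyperplane $N$ is uniformly distributed among those through $z$. Less than a third of these fail to be live. So the proportion of live points is at least $\frac23\cdot\frac89>\frac12$.

Otherwise put $N_0=M\cap z^\perp$. The generator $\langle N_0,z\rangle$ contains at most $1/(q^{m-2}+1)\leq 1/10$ of $z^\perp\setminus\{z\}$. For the other points $w$ of $z^\perp$, the hyperplane $N$ is uniformly distributed among those different from $N_0$, and at least $8/9$ of these are live. Given $M'$, the point $w$ is uniformly distributed in $(M'\cap z^\perp)\setminus N$. Since $j\geq 2$, the radical $R(M')$ covers at most a third of this set. The proportion of live points is at least $\frac9{10}\cdot\frac89\cdot\frac23>\frac12$.

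(3) By (1) and induction on $j$, some $j$-space lies outside both hyperplanes. The same holds in residues. Hence every point which is live for both lies in a generator $M$, live for both, and outside both radicals of $M$.

We claim that all points of $M$ outside the two radicals belong to one component. Let $x$ be such a point. Choose hyperplanes $T(x)$ and $T'(x)$ of $M$ which contain the radicals of the contractions of the two forms with $x$. Both contain $x$. Every point outside $T(x)\cup T'(x)$ is a neighbour of $x$ and lies outside both radicals of $M$. Let $y$ be another such point. Three hyperplanes cannot cover $M$, so after replacing $x$ by a neighbour we may assume that $x\notin T(y)$. Four hyperplanes cover $M$ only if $q=3$ and they are the four members of a pencil. This is not the case for $T(x),T'(x),T(y),T'(y)$, since $x$ lies in the first two but not in the third. So $x$ and $y$ have a common neighbour, as claimed.

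If $N$ is live for both hyperplanes, it contains a point outside the radicals of both restricted forms. The generators $M$ and $M'$ then determine the same component. Every component therefore contains at least $\frac79\cdot\frac79>\frac12$ of all points, and there is only one.

(4) The graph is non-empty by (1), applied to $\cH$ and to the hyperplane $z^\perp$ of $\Pi_1$. Each vertex lies in $M\setminus(R(M)\cup z^\perp)$ for some live generator $M$. Any two points of this set have a common neighbour in it, because three hyperplanes cannot cover $M$. If $N$ is live and different from $M\cap z^\perp$, then $M$ and $M'$ determine the same component. So this component contains at least $\frac79\cdot\frac59>\frac14$ of all points of $\Pi$. As $M$ has at least $40$ hyperplanes, the points outside both $z^\perp$ and this component make up at most $\frac19+\frac1{40}+\frac19<\frac14$ of all points. There is no room for a second component. \hfill $\Box$\\

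By (K2), part (3) with $\cH'=\cH$, and induction on $j$, the complement of a hyperplane of $\Pi_j$ is connected whenever $j\leq m-2$. In particular, an equation is unique up to a scalar.\\

\noindent
{\bf Proof of Theorem \ref{mainP}.} For each live point $x$, choose an equation $f_x$ of the hyperplane induced on its residue. We regard $f_x$ as a function on the Pl\"ucker vectors of the singular $k$-spaces through $x$. For each live line $\langle x,x'\rangle$ there is a unique $c(x,x')\in\FF_q^*$ such that $f_x=c(x,x')f_{x'}$ on the $k$-spaces through that line. Put $c(x,x)=1$. Evaluating at a $k$-space outside $\cH$, we find that
\begin{equation}\label{cocycle}
c(x,x')c(x',x'')=c(x,x'') \quad\mbox{whenever } x,x',x'' \mbox{ lie in a live plane.}
\end{equation}
Fix a live point $y$. We shall define scalars $b(x)\neq 0$ for the live points $x\neq y$, in such a way that
\begin{equation}\label{cobound}
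b(x)=b(x')c(x',x) \quad\mbox{for every live line } \langle x,x'\rangle \mbox{ not through } y.
\end{equation}

First let $x\notin y^\perp$. The polar space $x^\perp\cap y^\perp$ is a copy of both $\Res(x)$ and $\Res(y)$, so its $(k-1)$-grassmannian carries two hyperplanes. Put $b(x)=c(y,w)c(w,x)$, where $w$ is a point which is live for both of them. By part (3) of Lemma \ref{count} and by (\ref{cocycle}), such a point exists and $b(x)$ does not depend on it.

Let $\langle x,x'\rangle$ be a live line with $x,x'\notin y^\perp$, and let $z$ be its point in $y^\perp$. Consider the points $w\neq z$ of $x^\perp\cap y^\perp\cap z^\perp$. By part (2) of the lemma, the line $\langle y,w\rangle$ is live for more than half of them. Each singular plane through $\langle x,x'\rangle$ contains exactly $q$ of them. So, by part (1) in the residue of that line, the plane $\langle x,x',w\rangle$ is live for more than half of them. Choose $w$ with both properties. It can be used to compute both $b(x)$ and $b(x')$, and (\ref{cobound}) follows from (\ref{cocycle}).

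Next let $x\in y^\perp\setminus\{y\}$ be live. Put $b(x)=b(x')c(x',x)$, where $x'\notin y^\perp$ and $\langle x,x'\rangle$ is live. Two choices of $x'$ which lie with $x$ in a live plane give the same value, by (\ref{cocycle}) and the previous paragraph. Part (4) of the lemma, applied in $\Res(x)$, now shows that $b(x)$ is well defined. Thus (\ref{cobound}) holds for all live lines not contained in $y^\perp$.

Finally, let $\ell\subset y^\perp$ be a live line not through $y$. The planes through $\ell$ which lie in $y^\perp$ form a hyperplane of the polar space $\Res(\ell)$. By two applications of part (1), some live plane through $\ell$ has a point outside $y^\perp$. Passing through that point and using (\ref{cocycle}), we obtain (\ref{cobound}) for $\ell$.

As $k\geq 3$, any two points different from $y$ in a $k$-space are joined by at most two lines of that space which miss $y$. By (\ref{cobound}), the functions $b(x)f_x$ therefore glue to a function $f$ on the Pl\"ucker vectors of the $k$-spaces outside $\cH$. Put $f=0$ on $\cH$. Every line of $\Pi_k$ lies in the residue of a point $x\neq y$, where $f$ is either $b(x)f_x$ or zero. So $f$ is an equation of $\cH$. \hfill $\Box$

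\section{Proof of Theorems \ref{mainL} and \ref{main}}\label{lattice}

{\bf Proof of Theorem \ref{mainL}.} We keep the notation of Section \ref{introlattice}. There are $1120$ singular points in $\Lambda/3\Lambda$, and $240\cdot 56/12=1120$ subsystems of type $A_2$.

Suppose that two distinct vectors of norm $6$ are congruent modulo $3\Lambda$. Their difference has norm at most $24$, so it is three times a root, and their inner product is $-3$. A congruence class therefore contains at most three vectors of norm $6$. A subsystem $A$ supplies three such vectors in each of the two classes representing $x(A)$, and they span the real plane of $A$. So the mapping $A\mapsto x(A)$ is injective, and hence bijective.

Let $\overline{A}$ be the span of $A$ in $\Lambda/3\Lambda$. It has dimension $2$ and radical $x=x(A)$. Hence $\overline{A}^\perp/x$ is a non-degenerate hyperplane of $x^\perp/x$, of dimension $5$. Thus $\overline{A}^\perp$ contains $40$ singular lines through $x$, and $120$ singular points other than $x$. On the other hand, the roots orthogonal to $A$ form a system $E_6$, which has $72\cdot 20/12=120$ subsystems of type $A_2$. Consequently, for $A'\neq A$,
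\[x(A')\subset\overline{A}^\perp \quad\Longleftrightarrow\quad A' \mbox{ is orthogonal to } A.\]
The right side is symmetric in $A$ and $A'$. So, if a singular line contains two points with orthogonal subsystems, then any two of its points have orthogonal subsystems. The members of $\cH_0$ through $x$ are therefore exactly the above $40$ lines, and they form a hyperplane of $\Res(x)$. Every line of $D_{4,2}(3)$ lies in a point residue. Hence $\cH_0$ is a hyperplane, with $1120\cdot 40/4=11200$ points.

Suppose that $\cH_0$ arises from an embedding. By (K4) it has an equation. In characteristic $3$ the Weyl module is the exterior square of the natural module. So, by Corollary \ref{linear}, $\cH_0$ is defined by a non-zero alternating form $\sigma$ on $\Lambda/3\Lambda$. The Weyl group of $E_8$ stabilizes $\cH_0$. By Lemma \ref{jac}, each reflection multiplies $\sigma$ by a sign, and this sign is constant because the reflections are conjugate.

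If the sign is $+1$, every root lies in the radical of $\sigma$. If it is $-1$, then $\sigma$ vanishes on $\alpha^\perp$ for every root $\alpha$, so it is divisible by all the linear forms $(\alpha,\cdot)$. The roots span $\Lambda/3\Lambda$, so in both cases $\sigma=0$, a contradiction.

Now let $\Gamma$ be one of the geometries in part (2) of Theorem \ref{main}, and let $J$ consist of $k$ and its three neighbours. With $V$ and $v$ as in Section \ref{alg}, identify the residue $[P_J(3)v]$ with $D_{4,2}(3)$. Let $\rho:V\rightarrow V_J$ be the projection along the other weight spaces. For $u\in U^J$ and $s\in P_J$ we have $\rho(usv)=sv$. By density, $\rho$ maps $Gv$ into the closed cone $KP_Jv$. So it maps each vector representing a point of $\Gamma$ either to $0$ or to a vector representing a point of the residue. Put
\[\cH ~ := ~ \{[w]\in\Gamma \mid \rho(w)=0 \mbox{ or } [\rho(w)]\in\cH_0\}.\]
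If $\rho$ is not injective on a line, then $\cH$ clearly contains one or all of its points. If $\rho$ is injective on it, the image is a $2$-space of Pl\"ucker vectors of singular lines. This is a line of $D_{4,2}(3)$, and the same conclusion holds. So $\cH$ is a hyperplane, and it meets the residue in $\cH_0$. \hfill $\Box$\\

\noindent
{\bf Proof of Theorem \ref{main}.} An embedding of $\Gamma$ restricts to an embedding of each residue. So part (2) follows from Theorem \ref{mainL}.

For part (1) we must show that every hyperplane has an equation. If $q=2$, the characteristic function of its complement is one. Let $q\geq 3$. The simply laced geometries are covered by Theorem \ref{mainE}, and the metasymplectic spaces by (K3). For $\Pi_1$ and $\Pi_2$ we have (K2) and (K3).

For $\Pi_k$ with $k\geq 3$, apply Theorem \ref{mainP} and induction on $k$. Passing to a point residue preserves the type of the polar space and the difference $n-k$. So the induction reaches $D_{4,2}(3)$ only if it starts from $D_{n,n-2}(3)$, which is excluded. \hfill $\Box$

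\begin{thebibliography}{99}

\bibitem{CPS} E. Cline, B. Parshall and L. Scott, Induced modules and extensions of representations, {\em Invent. Math.} {\bf 47} (1978), 41--51.

\bibitem{CoS} A. M. Cohen and E. E. Shult, Affine polar spaces, {\em Geom. Dedicata} {\bf 35} (1990), 43--76.

\bibitem{CS} B. N. Cooperstein and E. E. Shult, Geometric hyperplanes of Lie incidence geometries, {\em Geom. Dedicata} {\bf 64} (1997), 17--40.

\bibitem{FS} K. Friedl and M. Sudan, Some improvements to total degree tests, in {\em Third Israel Symposium on the Theory of Computing and Systems}, IEEE, 1995, 190--198.

\bibitem{J} J. C. Jantzen, {\em Representations of Algebraic Groups}, second edition, Amer. Math. Soc., 2003.

\bibitem{K} A. Kasikova, Simple connectedness of hyperplane complements in some geometries related to buildings, {\em J. Combin. Theory Ser. A} {\bf 118} (2011), 641--671.

\bibitem{KS} A. Kasikova and E. E. Shult, Absolute embeddings of point-line geometries, {\em J. Algebra} {\bf 238} (2001), 265--291.

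\bibitem{P23} A. Pasini, Geometric hyperplanes of the Lie geometry $A_{n,\{1,n\}}(\FF)$, arXiv:2306.03947.

\bibitem{P24} A. Pasini, Embeddings and hyperplanes of the Lie geometry $A_{n,\{1,n\}}(\FF)$, {\em Comb. Theory} {\bf 4} (2024), doi:10.5070/C64264233.

\bibitem{P26} A. Pasini, Absolutely universal projective embeddings of long-root geometries of orthogonal type, arXiv:2610.33384.

\bibitem{R} M. A. Ronan, Embeddings and hyperplanes of discrete geometries, {\em European J. Combin.} {\bf 8} (1987), 179--185.

\bibitem{S92} E. E. Shult, Geometric hyperplanes of embeddable Grassmannians, {\em J. Algebra} {\bf 145} (1992), 55--82.

\bibitem{S94} E. E. Shult, Geometric hyperplanes of the half-spin geometries arise from embeddings, {\em Bull. Belg. Math. Soc. Simon Stevin} {\bf 1} (1994), 439--453.

\bibitem{S95} E. E. Shult, Embeddings and hyperplanes of Lie incidence geometries, in {\em Groups of Lie Type and Their Geometries}, London Math. Soc. Lecture Note Ser. {\bf 207}, Cambridge Univ. Press, 1995, 215--232.

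\bibitem{S97} E. E. Shult, Embeddings and hyperplanes of the Lie incidence geometry of type $E_{7,1}$, {\em J. Geom.} {\bf 59} (1997), 152--172.

\bibitem{V} H. V\"olklein, On the geometry of the adjoint representation of a Chevalley group, {\em J. Algebra} {\bf 127} (1989), 139--154.

\bibitem{W} W. J. Wong, Irreducible modular representations of finite Chevalley groups, {\em J. Algebra} {\bf 20} (1972), 355--367.

\end{thebibliography}

\end{document}
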